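# An elementary computation of the Kobayashi metric of the non-convex ellipsoids $\mathcal E(1,m)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Pflug–Zwonek formula for the Kobayashi metric of $\{|z_1|^2+|z_2|^{2m}<1\}\subset\mathbb C^2$, $0<m<\frac12$, including the location of the point where its two branches meet. The proof uses no description of extremal discs. It rests on a Schwarz-type inequality for arbitrary discs and on calculus in one real variable.

## 1. Introduction

Let $E$ be the open unit disc. The *Kobayashi pseudometric* of a domain $D\subset\mathbb C^n$ is
$$
\kappa_D(z;Z)=\inf\{\tau>0:\ \exists\,\varphi:E\to D\text{ holomorphic},\ \varphi(0)=z,\ \tau\varphi'(0)=Z\},
$$
and a disc realizing the infimum is called a *$\kappa$-geodesic*. We are concerned with the complex ellipsoids
$$
\mathcal E(1,m):=\{|z_1|^2+|z_2|^{2m}<1\}\subset\mathbb C^2 .
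$$

In the convex range $m\ge\frac12$ their Kobayashi metric was found in [BFKKMP]. It is derived again in [JP] from the description of the geodesics of convex ellipsoids in [JPZ], which depends on Lempert's theory [L]. The range $0<m<\frac12$, assumed from now on, was settled by Pflug and Zwonek [PZ]. They deduce from [JPZ] the form that a $\kappa$-geodesic must have, solve for its parameters, and compare the three resulting candidates. Edigarian [E] later obtained the form of the geodesics in all complex ellipsoids by a variational method. The extension of the formula to $\mathbb C^n$ in [BM] follows the method of [PZ].

We replace the description of geodesics by the following estimate, in which $a_+:=\max\{a,0\}$.

**Proposition 1.** *Let $(f,g):E\to\mathcal E(1,m)$ be holomorphic, with $f(0)=0$, $f'(0)\ne0$ and $g(0)=b>0$. Then there is $s\in(b,1]$ such that, with $u=(b/s)^{2m}$,*
$$
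|f'(0)|^2\le 1-u-\frac{u}{1-u}\left(\frac mb|g'(0)|-m\Big(\frac1s-s\Big)\right)_+^2 .\tag{1}
$$

The zeros of $g$, however many there are, enter (1) only through the number $s$. This leaves a maximum problem in one real variable.

To state the formula we keep the notation of [PZ]. The automorphisms
$$
(z_1,z_2)\mapsto\left(\frac{z_1-a}{1-\bar az_1},\ \frac{e^{i\theta}(1-|a|^2)^{1/(2m)}z_2}{(1-\bar az_1)^{1/m}}\right),\qquad a\in E,\ \theta\in\mathbb R,
$$
move any point to a point $(0,b)$ with $0\le b<1$. Let $(X,Y)$ be a tangent vector there. If $b>0$ and $XY\neq0$, homogeneity allows us to take $Y=1$, and we put
$$
\beta:=b^{2m},\qquad v:=\Big(\frac{b|X|}{m}\Big)^2,\qquad v_*:=\frac1{4m(1-m)},\qquad \kappa(v):=\kappa_{\mathcal E(1,m)}((0,b);(X,1)).
$$
For $0<v\le v_*$ let
$$
t:=\frac{2m^2v}{1+2m(m-1)v+\sqrt{1+4m(m-1)v}} .
$$
This is the smaller root of the quadratic equation
$$
v\,(m+(1-m)t)^2=t.\tag{2}
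$$
The product of the roots is $m^2/(1-m)^2$, so $0<t\le\frac m{1-m}<1$. Define $x\in(0,1)$ by
$$
x^{2m}-tx^{2m-2}-(1-t)\beta=0.\tag{3}
$$
There is exactly one such $x$, since on $(0,1]$ the left side increases strictly from $-\infty$ to $(1-t)(1-\beta)>0$. Finally, put
$$
\kappa_1(v):=\frac mb\,\frac{x^{2m-1}}{(1-m)x^{2m}+mx^{2m-2}-\beta}\quad(v\le v_*),\qquad
\kappa_2(v):=\frac mb\,\frac{\sqrt{(1-\beta)v+\beta}}{1-\beta}.
$$

**Theorem 2** (Pflug–Zwonek, [PZ, Theorem 4]). *Let $0<m<\frac12$ and let $h$ be the Minkowski function of $\mathcal E(1,m)$. Then*
$$
\begin{aligned}
\kappa_{\mathcal E(1,m)}((0,0);(X,Y))&=h(X,Y),\\
\kappa_{\mathcal E(1,m)}((0,b);(0,Y))&=\frac{|Y|}{1-b^2},\\
\kappa_{\mathcal E(1,m)}((0,b);(X,0))&=\frac{|X|}{\sqrt{1-b^{2m}}}.
\end{aligned}
$$
*For $b>0$, $X\ne0$, $Y=1$ we have*

(i) *$\kappa(v)=\kappa_1(v)$ if $v\le1$;*

(ii) *$\kappa(v)=\kappa_2(v)$ if $v\ge v_*$;*

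(iii) *$\kappa(v)=\min\{\kappa_1(v),\kappa_2(v)\}$ if $1<v<v_*$.*

*Furthermore, the function*
$$
\begin{aligned}
F(y):={}&y^{4m-2}(-1-2m+2m^2+\beta)+y^{2m}(1+(1-2m)\beta)\\
&+y^{2m-2}(1+(2m-1)\beta)-(1-m)^2y^{4m}-m^2y^{4m-4}-\beta
\end{aligned}
$$
*has exactly one zero $x_0$ in $(0,1)$. With*
$$
t_0:=\frac{x_0^{2m}-\beta}{x_0^{2m-2}-\beta},\qquad v_0:=\frac{t_0}{(m+(1-m)t_0)^2},
$$
*we have $1<v_0<v_*$, and the minimum in* (iii) *is $\kappa_1(v)$ for $v\le v_0$ and $\kappa_2(v)$ for $v>v_0$.*

Several ingredients come from earlier work. Removing the Blaschke product and taking a power of the zero-free factor, so as to land in a convex domain, is the device of [PZ, Lemmas 8 and 9]. There it is applied to geodesics. We apply it to an arbitrary disc and land in the ball, where the Schwarz lemma suffices. The discs of Lemma 5 are those of [JPZ] and [PZ]. The curve $(p,q)$ of Section 3 is implicit in [PZ, (18)] and, up to a change of coordinates, appears in the work on the Wu metric (see [CK], [BM]).

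The simplification comes from (1) and from the factorizations (6), (8) and (10) of three derivatives, which yield all the required comparisons. No result of the papers cited above is used.

## 2. Proof of Proposition 1

We use the factorization theorem of F. Riesz (see [R, Chapters 15 and 17]): every $g\in H^\infty(E)$, $g\not\equiv0$, can be written as $g=BA$, where $B$ is a Blaschke product and $A\in H^\infty(E)$ has no zeros. Here $|B|\le1$ on $E$ and $|B|=1$ a.e. on $\partial E$.

*Proof of Proposition 1.* Normalize the factorization so that $s:=B(0)\in(0,1]$, with $B\equiv1$ if $g$ has no zeros. Let $H$ be the branch of $A^m$ with $H(0)=(b/s)^m=\sqrt u$, and put $w:=H'(0)/H(0)$. The Schwarz–Pick lemma gives $|B'(0)|\le1-s^2$, hence
$$
|w|=m\left|\frac{g'(0)}b-\frac{B'(0)}s\right|\ge\left(\frac mb|g'(0)|-m\Big(\frac1s-s\Big)\right)_+ .\tag{4}
$$

What remains is the Schwarz lemma for the ball, for which we use the classical multiplier argument. We have $|f|^2+|H|^2=|f|^2+|g|^{2m}\le1$ a.e. on $\partial E$. Multiply this by $|1+c\lambda|^2$, where $c\in\mathbb C$, and integrate over $\partial E$. Since
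$$
(1+c\lambda)f=f'(0)\lambda+\cdots,\qquad (1+c\lambda)H=\sqrt u\,\big(1+(w+c)\lambda+\cdots\big),
$$
Parseval's identity yields
$$
|f'(0)|^2+u+u|w+c|^2\le1+|c|^2 .
$$
Taking $c=0$ shows that $u<1$, that is, $s>b$. Taking $c=uw/(1-u)$ gives
$$
|f'(0)|^2\le1-u-\frac u{1-u}|w|^2 ,
$$
and (1) follows from (4). ∎

## 3. Proof of Theorem 2

In Lemmas 3–7 we fix $b\in(0,1)$ and $Y=1$. After a rotation of $z_1$ we may assume that $X=\frac mb\sqrt v>0$. Consider the following functions of $y\in(0,1]$:
$$
\begin{gathered}
u:=\beta y^{-2m},\qquad p:=(1-u)(1-uy^2),\qquad q:=m\Big(\frac1y-y\Big)+(1-u)y,\\
T:=\frac{y^{2m}-\beta}{y^{2m-2}-\beta}=\frac{(1-u)y^2}{1-uy^2}.
\end{gathered}
$$
Since $uy^2\le\beta<1$, both $p$ and $T$ have the sign of $y-b$. From $u'=-2mu/y$ we get
$$
q'=1-m-\frac m{y^2}-(1-2m)u,\qquad p'=-2uy\,q' .\tag{5}
$$
Because $m<\frac12$, the function $q'$ is strictly increasing. Also $q'(b)=m(1-b^{-2})<0$ and $q'(1)=(1-2m)(1-\beta)>0$. Thus $q$ is strictly convex, tends to $+\infty$ at $0$, and attains its minimum at a point $x_*\in(b,1)$. This minimum is positive, since $u(x_*)<1$.

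**Lemma 3.** *The function $V:=p/q^2$ equals $T/(m+(1-m)T)^2$ and increases strictly from $0$ to $v_*$ on $[b,x_*]$. For $0<v\le v_*$ the solution $x$ of* (3) *satisfies*
$$
x\in(b,x_*],\qquad V(x)=v,\qquad \kappa_1(v)=\frac m{b\,q(x)}.
$$

*Proof.* The definitions and (5) give
$$
y^2p=(1-uy^2)^2\,T,\qquad yq=(1-uy^2)\big(m+(1-m)T\big),\qquad y^2q'=(1-uy^2)\big((1-m)T-m\big).
$$
The first two identities give the expression for $V$. The third shows that $T-\frac m{1-m}$ has the sign of $y-x_*$. In particular $T(x_*)=\frac m{1-m}$, so $V(x_*)=v_*$. On $[b,x_*]$ the function $q$ decreases and, by (5), $p$ increases from $0$. Hence $V$ increases strictly there.

Equation (3) says that $T(x)=t$. As $0<t\le\frac m{1-m}$, we get $x\in(b,x_*]$, and (2) gives $V(x)=v$. Finally, the denominator $(1-m)x^{2m}+mx^{2m-2}-\beta$ in $\kappa_1(v)$ equals $x^{2m-1}q(x)$. ∎

For $Q\ge q(x_*)$ let $y_Q$ be the point of $(0,x_*]$ with $q(y_Q)=Q$, and put
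$$
L_Q:=p+2uy\,(q-Q).
$$
By (5), $L_Q(y)$ is the height over the abscissa $Q$ of the tangent to the curve $(q,p)$ at the parameter $y$.

**Lemma 4.** *Let $r\in(0,1]$ and $q(r)\le Q$. Then $L_Q(y)\le p(y_Q)$ for $0<y\le r$, with equality only at $y=y_Q$.*

*Proof.* By (5) and $(uy)'=(1-2m)u$,
$$
L_Q'=2(1-2m)\,u\,(q-Q).\tag{6}
$$
Strict convexity gives $q>Q$ on $(0,y_Q)$ and $q<Q$ on $(y_Q,r)$. So on $(0,r]$ the function $L_Q$ has a strict maximum at $y_Q$, where it equals $p(y_Q)$. ∎

We now estimate $\kappa$ from above and from below.

**Lemma 5.** *We have $\kappa(v)\le\kappa_1(v)$ for $v\le v_*$, and $\kappa(v)\le\kappa_2(v)$ for $v\ge1$.*

*Proof.* For $b<s\le1$, $0\le\alpha\le1$ and $u=u(s)$ define $\varphi=(f,g)$ on $E$ by
$$
f(\lambda):=\frac{\sqrt{(1-u)(1-u\alpha^2)}\;\lambda}{1+u\alpha\lambda},\qquad
g(\lambda):=\frac bs\cdot\frac{s+\lambda}{1+s\lambda}\left(\frac{1+\alpha\lambda}{1+u\alpha\lambda}\right)^{1/m},
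$$
where the power equals $1$ at $\lambda=0$. Since $|s+\lambda|\le|1+s\lambda|$,
$$
\begin{aligned}
|1+u\alpha\lambda|^2\big(1-|f|^2-|g|^{2m}\big)&\ge|1+u\alpha\lambda|^2-(1-u)(1-u\alpha^2)|\lambda|^2-u|1+\alpha\lambda|^2\\
&=(1-u)(1-|\lambda|^2)>0.
\end{aligned}
$$
So $\varphi$ maps $E$ into $\mathcal E(1,m)$. Moreover $\varphi(0)=(0,b)$ and
$$
\varphi'(0)=\left(\sqrt{(1-u)(1-u\alpha^2)},\ \frac bm\Big(m\Big(\frac1s-s\Big)+(1-u)\alpha\Big)\right).
$$
If $v\le v_*$, take $s=\alpha=x$. By Lemma 3,
$$
\varphi'(0)=\Big(\sqrt{p(x)},\ \frac bmq(x)\Big)=\frac{(X,1)}{\kappa_1(v)}.
$$
If $v\ge1$, take $s=1$ and $\alpha=((1-\beta)v+\beta)^{-1/2}\le1$. Then
$$
\varphi'(0)=(1-\beta)\alpha\,\Big(\sqrt v,\ \frac bm\Big)=\frac{(X,1)}{\kappa_2(v)}.\qquad∎
$$

**Lemma 6.** *We have $\kappa(v)\ge\min\{\kappa_1(v),\kappa_2(v)\}$ for $v\le v_*$, and $\kappa(v)\ge\kappa_2(v)$ for $v>v_*$.*

*Proof.* Let $\varphi=(f,g):E\to\mathcal E(1,m)$ be holomorphic with $\varphi(0)=(0,b)$ and $\tau\varphi'(0)=(X,1)$, $\tau>0$. Put $Q:=m/(b\tau)$, so that $\frac mb|g'(0)|=Q$ and $|f'(0)|^2=vQ^2$. On $(b,1]$ define the functions
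$$
R:=Q-m\Big(\frac1y-y\Big),\qquad \alpha:=\frac{R_+}{1-u},\qquad
\Psi:=1-u-\frac u{1-u}R_+^2=(1-u)(1-u\alpha^2).
$$
Note that $q-Q=(1-u)y-R$. Proposition 1 provides $s\in(b,1]$ with
$$
vQ^2\le\Psi(s).\tag{7}
$$

*Case 1: $q>Q$ on all of $[s,1]$.* Then $0\le\alpha<y\le1$ on this interval. The function $\Psi$ is of class $C^1$, and $R'=m(1+y^{-2})$. So on $[s,1]$
$$
\Psi'=-u'(1+\alpha^2)-2u\alpha R'=\frac{2mu}{y^2}\,(y-\alpha)(1-\alpha y)>0 .\tag{8}
$$
Hence
$$
vQ^2\le\Psi(1)=1-\beta-\frac{\beta}{1-\beta}Q^2,
$$
which is equivalent to $\tau\ge\kappa_2(v)$.

*Case 2: $q(r)\le Q$ for some $r\in[s,1]$.* We have $L_Q=(1-u)(1+uy^2)-2uyR$ and $R\le(1-u)\alpha$, so
$$
L_Q-\Psi\ge u(1-u)(y-\alpha)^2\ge0 .
$$
By (7) and Lemma 4,
$$
0<v\,q(y_Q)^2=vQ^2\le L_Q(s)\le p(y_Q).
$$
Thus $y_Q\in(b,x_*]$ and $v\le V(y_Q)$. Lemma 3 now gives $v\le v_*$ and $x\le y_Q$. Therefore $Q=q(y_Q)\le q(x)$, that is, $\tau\ge\kappa_1(v)$.

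Since Case 2 occurs only for $v\le v_*$, taking the infimum over $\varphi$ proves the lemma. ∎

It remains to compare the two branches.

**Lemma 7.** *The function $F$ has exactly one zero $x_0$ in $(0,1)$, and $v_0=V(x_0)\in(1,v_*)$. For $0<v\le v_*$ the difference $\kappa_2(v)-\kappa_1(v)$ has the sign of $v_0-v$.*

*Proof.* Put $G:=(1-\beta)p+\beta q^2-(1-\beta)^2$. By Lemma 3,
$$
\left(\frac{\kappa_2(v)}{\kappa_1(v)}\right)^2=1+\frac{G(x)}{(1-\beta)^2}.\tag{9}
$$
Let $\sigma:=q+uy=(1-m)y+m/y$. Then $q^2-p=\sigma^2-1+(1-2m)u(1-y^2)$, and so
$$
G=u^2y^2-u(1+y^2)+\beta(1+\sigma^2)+(1-2m)\beta u(1-y^2)-\beta^2=-\beta y^{2-4m}F .
$$
Thus $F$ and $G$ have the same zeros. By (5),
$$
G'=2q'\big(\beta q-(1-\beta)uy\big)=2\beta\,q'\,\big(\sigma-y^{1-2m}\big).\tag{10}
$$
For $y<1$ the weighted arithmetic–geometric mean inequality gives $\sigma>y^{1-m}(1/y)^m=y^{1-2m}$. So $G$ decreases strictly on $(0,x_*]$ and increases strictly on $[x_*,1]$. Since $p(1)=(1-\beta)^2$ and $q(1)=1-\beta$, we have $G(1)=0$. Hence $G<0$ on $[x_*,1)$.

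Now apply Lemma 4 with $r=1$ and $Q=q(1)$. It gives
$$
p(y_Q)>L_Q(1)=(1-\beta)^2=q(y_Q)^2 .
$$
Hence $y_Q>b$, $V(y_Q)>1$ and $G(y_Q)>0$. It follows that $G$ has exactly one zero $x_0$ in $(0,1)$, that $y_Q<x_0<x_*$, and that $G(y)$ has the sign of $x_0-y$ on $(0,1)$.

As $t_0=T(x_0)$, Lemma 3 gives $v_0=V(x_0)\in(1,v_*)$. The last assertion follows from (9) and the monotonicity of $V$. ∎

*Proof of Theorem 2.* First let $b>0$, $X\ne0$, $Y=1$. Lemmas 6 and 7 give $\kappa(v)\ge\kappa_1(v)$ for $v\le v_0$ and $\kappa(v)\ge\kappa_2(v)$ for $v\ge v_0$. Because $1<v_0<v_*$, Lemma 5 turns both inequalities into equalities. Together with Lemma 7, this proves (i)–(iii) and the final assertion.

For the first three formulas we may assume that $(X,Y)\ne0$. Let $\varphi=(f,g):E\to\mathcal E(1,m)$ be holomorphic with $\varphi(0)=(0,b)$.

If $b=0$, the function $|f/\lambda|^2+|g/\lambda|^{2m}$ is subharmonic on $E$ and is at most $r^{-2}$ on $|\lambda|=r<1$. Letting $r\to1$, we see that its value at $0$ is at most $1$, so $h(\varphi'(0))\le1$. The disc $\lambda\mapsto\lambda(X,Y)/h(X,Y)$ gives equality.

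If $X=0$, we use the Schwarz–Pick inequality $|g'(0)|\le1-b^2$. The disc $\lambda\mapsto\big(0,\frac{b+\lambda}{1+b\lambda}\big)$ and its rotations in $\lambda$ give equality.

If $Y=0$ and $b>0$, then (1) gives $|f'(0)|^2\le1-(b/s)^{2m}\le1-b^{2m}$. The disc $\lambda\mapsto(\sqrt{1-b^{2m}}\,\lambda,\ b)$ and its rotations in $\lambda$ give equality. ∎
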